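\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\numberwithin{equation}{section}
\title{The sharp density threshold for Goodman-type lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_H(p)=(1-p)^{v(H)}P_H((1-p)^{-1})$, where $P_H$ is the chromatic
polynomial of a graph $H$. Kim proved that if $H$ has $n$ vertices and its
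girth is odd, then $t(H,W)\ge\Phi_H(p)$ for all graphons $W$ whose edge
density $p$ satisfies $1-p<(72n^{12})^{-1}$. He asked whether the exponent
$12$ can be lowered to $4$. We prove that it can, and that the optimal
threshold is $(128/3+o(1))n^{-4}$. More precisely, if $H$ has $m$ edges,
girth $g$ with $g$ odd, and $c_s$ cycles of length $s$, then the bound
first fails at
\[
 1-p=(1+o(1))\,\frac{g-1}{g}\cdot\frac{c_g}{c_{g+1}},
\]
provided that this quantity is $o(1/m)$. We also obtain the asymptotically
optimal thresholds for girths $5$, $7$, and $11$. The main ingredient is a
sharp inequality between the densities of cycles of consecutive lengths.
\end{abstract}

\noindent\textit{Keywords:} graphon, homomorphism density, chromatic
polynomial, girth, Tur\'an graphon.

\section{Introduction}\label{sec:intro}

By Goodman's inequality~\cite{Goodman}, a graphon of edge density $p$ has
triangle density at least $p(2p-1)$, and balanced complete multipartite
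graphons attain this value. Im, Kim, and Yang~\cite{IKY} proved the
analogous inequality for odd cycles when $p\ge2/3$ and proposed its study
for general graphs. Kim~\cite{Kim} then showed that a nonbipartite graph
satisfies it at all densities near one exactly when its girth is odd. In
this paper we determine how near to one the density must be.

Graphs are finite and simple, and $P_s$ and $C_s$ are the path and the
cycle with $s$ vertices. A \emph{graphon} is a symmetric measurable map
$W\colon[0,1]^2\to[0,1]$; see~\cite{Lovasz}. We write
\[
 t(H,W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}\dd x_v,
 \qquad
 \Phi_H(p)=(1-p)^{v(H)}P_H\!\left(\frac1{1-p}\right),
\]
where $P_H$ is the chromatic polynomial. The function $\Phi_H$ is a
polynomial with $\Phi_H(1)=1$. The \emph{Goodman-type lower bound} is the
inequality
\begin{equation}\label{eq:goodman}
 t(H,W)\ge\Phi_H(p),\qquad p=t(K_2,W).
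\end{equation}
It is an equality for the \emph{Tur\'an graphon} $T_k$, the complete
$k$-partite graphon with equal parts. Hence \eqref{eq:goodman} holds for all
$W$ of edge density $1-1/k$ if and only if $T_k$ is \emph{optimal} for $H$,
meaning that it minimises $t(H,W)$ at this density. Define the
\emph{threshold} of $H$ by
\[
 q_H=\sup\{q\in[0,1]:\text{\eqref{eq:goodman} holds for every $W$ with
 $p\ge1-q$}\}.
\]

\subsection{The uniform threshold}

Let $q(n)$ be the minimum of $q_H$ over graphs with at most $n$ vertices
whose girth is odd. Kim~\cite[Theorem~1.6]{Kim} proved that
$q(n)\ge(72n^{12})^{-1}$. Using constant graphons, he also showed that
$q(n)=O(n^{-4})$. Problem~3 of~\cite{Kim} asks for the correct exponent, and
in particular whether it is $4$. We determine both the exponent and the
leading constant.

\begin{theorem}[The uniform threshold]\label{thm:uniform}
There is an absolute constant $\gamma>0$ such that $q(n)\ge\gamma n^{-4}$ for
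all $n\ge3$. Moreover,
\[
 q(n)=\left(\frac{128}{3}+o(1)\right)\frac1{n^4}.
\]
The least $k_0$ such that, for all $k\ge k_0$, the graphon $T_k$ is optimal
for every graph with at most $n$ vertices whose girth is odd satisfies
$k_0=(3/128+o(1))n^4$.
\end{theorem}

\subsection{The threshold of a single graph}

Let $c_s=c_s(H)$ be the number of $s$-cycles in $H$. If $H$ has girth $g$, put
\[
 \rho(H)=\frac{g-1}{g}\cdot\frac{c_g}{c_{g+1}},
\]
with $\rho(H)=\infty$ when $c_{g+1}=0$. Theorem~\ref{thm:uniform} follows from
the next result, which locates the threshold of an individual graph.

\begin{theorem}[The threshold of a single graph]\label{thm:single}
There is an absolute constant $\eta>0$ with the following property. Let $H$
be a graph with $m$ edges whose girth is odd, let $0<\eps\le1/2$, and let
$0<q\le\eta\eps^3/m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q\le(1-\eps)\rho(H)$, then every graphon of edge density $1-q$
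satisfies \eqref{eq:goodman}.
\item If $q\ge(1+\eps)\rho(H)$ and $k=\lfloor1/q\rfloor+1$, then the graphon
$\frac{1-q}{1-1/k}\,T_k$, of edge density $1-q$, violates \eqref{eq:goodman}.
\end{enumerate}
In particular, $q_H=(1+o(1))\rho(H)$ as $m\rho(H)\to0$.
\end{theorem}

The factor $(g-1)/g$ comes from the following inequality. If $g\ge3$ is odd
and $U$ is a graphon with $\int U(x,y)\dd y=q$ for almost every $x$, then
\begin{equation}\label{eq:regular}
 g\,q\,t(C_g,U)\le q^g+(g-1)\,t(C_{g+1},U).
\end{equation}
Proposition~\ref{prop:comparison} proves a version of \eqref{eq:regular} that
allows the degrees to vary.

We build on the proof in~\cite[Section~4]{Kim}, from which we take the
expansion over forests, the control of tree densities by the degree
variance, the weighted Parseval identity, and the use of unique short paths
to count cycles. The forest expansion goes back to Whitney~\cite{Whitney} and
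Penrose~\cite{Penrose}. Related expansions were used to compare list colourings with
ordinary colourings by Wang, Qian, and Yan~\cite{WQY} and by Zhang and
Dong~\cite{ZD}, and the parity of the girth plays a similar role for
DP-colourings~\cite{KM}. The new steps are \eqref{eq:regular}, a bound on the
degrees in an extremal graphon, and a truncation that brings the maximum
degree close to the average degree.

\subsection{Prescribed girth and size}

For odd $g\ge3$, let $q_g(n)$ be the minimum of $q_H$ over graphs of girth $g$
with at most $n$ vertices.

\begin{theorem}[Prescribed girth]\label{thm:girth}
For every fixed odd $g\ge3$,
\[
 q_g(n)\ge(1-o(1))\,\frac{g^2-1}{g}\left(\frac2n\right)^{2(g+1)/(g-1)}.
\]
This is an asymptotic equality for $g\in\{3,5,7,11\}$.
\end{theorem}

\begin{corollary}[Prescribed size]\label{cor:edges}
There is an absolute constant $\gamma>0$ such that every graph $H$ with $m$ edges
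whose girth $g$ is odd satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $q_H\ge\gamma m^{-2}$, and $q_H\ge(8/3-o(1))m^{-2}$ as $m\to\infty$.
The constant $8/3$ is best possible.
\item If $H$ has no induced $C_{g+1}$, then $q_H\ge\gamma/m$.
\end{enumerate}
\end{corollary}

\subsection{Organisation}

Section~\ref{sec:expansion} expands the difference of the two sides of
\eqref{eq:goodman} over the subtrees of $H$. Section~\ref{sec:cycles} compares
cycle densities. Section~\ref{sec:single} proves Theorem~\ref{thm:single}, and
Section~\ref{sec:uniform} deduces the other results.
Section~\ref{sec:remarks} lists what remains open.

\section{Expansion over trees}\label{sec:expansion}

All constants implied by $O(\cdot)$ in Sections~\ref{sec:expansion}--\ref{sec:single}
are absolute. We fix a graph $H$ with $m$ edges, girth $g=2h+1$, and maximum
degree $D$. Thus $g\le m$ and $2\le D\le m$. Let $\Lambda$ be the number of
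pairs of adjacent edges of $H$. A \emph{subtree} is a subgraph of $H$ that is a
tree with at least one edge, and sums over $T$ range over subtrees.

For a graphon $U$ of edge density $q$, put $d_U(x)=\int U(x,y)\dd y$ and
\[
 \Delta_U=\|d_U\|_\infty,\qquad M_j(U)=\int d_U^{\,j},\qquad
 \Var(d_U)=M_2(U)-q^2.
\]
With $W=1-U$, inequality \eqref{eq:goodman} says that
\[
 \Gamma(U):=t(H,1-U)-\Phi_H(1-q)
\]
is nonnegative. For $s\ge3$, let
\[
 Y_s(U)=t(P_s,U)-t(C_s,U)
 =\int\prod_{i=1}^{s-1}U(x_i,x_{i+1})\cdot(1-U(x_1,x_s))\ge0.
\]

\subsection{Tree densities and tree counts}

We use two theorems of Sidorenko~\cite{Sid93,Sid94}: every tree $T$ with
$r\ge1$ edges satisfies
\begin{equation}\label{eq:sidorenko}
 q^r\le t(T,U)\le M_r(U).
\end{equation}
Clearly $M_r(U)\le q\Delta_U^{r-1}$. For $r\ge2$, Taylor's theorem for
$z\mapsto z^r$ at $z=q$ gives
\begin{equation}\label{eq:taylor}
 M_r(U)-q^r\le\binom r2\Delta_U^{r-2}\Var(d_U).
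\end{equation}
The next estimate is of a standard kind; compare Sokal~\cite{Sokal}.

\begin{lemma}\label{lem:trees}
If $0\le x\le1/(4D)$, then
\[
 \sum_Tx^{e(T)-1}\le3m,\qquad
 \sum_{T:\,e(T)\ge3}x^{e(T)-2}=O(\Lambda Dx).
\]
\end{lemma}

\begin{proof}
Let $z_j$ be the maximum, over $v\in V(H)$, of the sum of $x^{e(T)}$ over the
trees in $H$ rooted at $v$ with depth at most $j$, including the one-vertex
tree. Then $z_0=1$ and $z_{j+1}\le(1+xz_j)^D$, so induction gives
$z_j\le\exp(2Dx)<2$. If $T_0$ is a subtree with $s$ vertices, then a subtree
$T\supseteq T_0$ is determined by the $s$ rooted components of $T-E(T_0)$. Hence
\[
 \sum_{T\supseteq T_0}x^{e(T)-e(T_0)}\le\exp(2sDx).
\]
Summing over the $m$ subtrees $T_0$ with one edge proves the first bound. A
subtree with at least three edges properly contains one of the $\Lambda$
subtrees with two edges, so the second sum is at most $\Lambda(\exp(6Dx)-1)$.
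\end{proof}

\subsection{The expansion}

Order $E(H)$ linearly. For a forest $F\subseteq E(H)$, let $B(F)$ consist of the
edges $e\notin F$ whose ends are joined in $F$ by a path of edges smaller than
$e$. For a subtree $T$, put
\[
 I_T(U)=\int\prod_{uv\in E(T)}U(x_u,x_v)\prod_{uv\in B(T)}(1-U(x_u,x_v)),
 \qquad J_T=q^{e(T)}\ind_{\{B(T)=\varnothing\}}.
\]

\begin{lemma}\label{lem:expansion}
We have
\begin{equation}\label{eq:whitney}
 \Phi_H(1-q)=\sum_{F\text{ forest},\ B(F)=\varnothing}(-q)^{|F|}.
\end{equation}
If $U$ has edge density $q\le1/m$ and $\Delta_U\le1/(4D)$, then there are real
numbers $R_T=1+O(mq)$ such that
\begin{equation}\label{eq:expansion}
 \Gamma(U)=\sum_T(-1)^{e(T)}R_T\bigl(I_T(U)-J_T\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $A\subseteq E(H)$, let $r(A)$ be the size of a maximal forest in $A$.
Inclusion--exclusion gives
\[
 t(H,1-U)=\sum_A(-1)^{|A|}\int\prod_{uv\in A}U(x_u,x_v),\qquad
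 \Phi_H(1-q)=\sum_A(-1)^{|A|}q^{r(A)}.
\]
Scan the edges of $A$ in increasing order, keeping each edge that closes no
cycle with those already kept. The outcome is $F$ if and only if
$F\subseteq A\subseteq F\cup B(F)$, and then $r(A)=|F|$. Grouping the sets $A$
by $F$ gives \eqref{eq:whitney}. Since $B(F)$ is the disjoint union of the
sets $B(T)$ over the components $T$ of $F$, it also gives
\[
 \Gamma(U)=\sum_{F\text{ forest}}(-1)^{|F|}
 \Bigl(\prod_{T}I_T(U)-\prod_{T}J_T\Bigr),
\]
where the products are over the components of $F$ that have an edge.

Fix a linear order $\prec$ on the subtrees and write each difference of products as
\[
 \sum_T(I_T(U)-J_T)\prod_{T'\prec T}I_{T'}(U)\prod_{T'\succ T}J_{T'}.
\]
Collecting the coefficient of $I_T(U)-J_T$ yields \eqref{eq:expansion}. Here
$R_T$ is a signed sum of products, indexed by the families of disjoint subtrees
avoiding $T$, and the empty family contributes $1$. Both $I_{T'}(U)$ and $J_{T'}$ lie in
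$[0,q\Delta_U^{e(T')-1}]$. By Lemma~\ref{lem:trees},
\[
 |R_T-1|\le\prod_{T'}\bigl(1+q\Delta_U^{e(T')-1}\bigr)-1\le\exp(3mq)-1=O(mq).
 \qedhere
\]
\end{proof}

For $s\in\{g,g+1\}$, let $\cS_s$ be the set of subtrees $T$ such that $B(T)$ is
a single edge $e$ and $T+e$ is an $s$-cycle. These satisfy $I_T(U)=Y_s(U)$. Let
$\cR$ be the set of all other subtrees with $B(T)\ne\varnothing$.

\begin{lemma}\label{lem:classes}
We have $|\cS_g|=c_g$ and $c_{g+1}-mc_g\le|\cS_{g+1}|\le c_{g+1}$. Every tree
in $\cS_{g+1}\cup\cR$ has at least three edges. If $\Delta_U\le\theta\le1/m$, then
\begin{equation}\label{eq:remainder}
 \sum_{T\in\cR}I_T(U)\le2m\theta\bigl(c_gY_g(U)+c_{g+1}Y_{g+1}(U)\bigr)
 +3\sum_{s\ge g+2}c_sY_s(U).
\end{equation}
\end{lemma}

\begin{proof}
For a cycle $C$, let $C^-$ be the path left by deleting its largest edge. This
path determines $C$, and $B(T)\ne\varnothing$ if and only if $T$ contains some
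$C^-$. A $g$-cycle has no chord, so $\cS_g$ consists of the $c_g$ paths $C^-$ with $|C|=g$. Any
other subtree with $B(T)\ne\varnothing$ has at least $g\ge3$ edges. If
$|C|=g+1$ and $C^-\notin\cS_{g+1}$, then $B(C^-)$ contains a chord of $C$. In that
case $C^-$ is a member of $\cS_g$ with one edge added, which leaves at most
$mc_g$ possibilities.

It follows that each $T\in\cR$ contains a path $C^-$ such that $|C|\ge g+2$ or
$T\ne C^-$. Discard the factors $1-U$ in $I_T(U)$ except that of the largest edge
of $C$, and integrate the vertices outside $C$ one leaf at a time. This gives
$I_T(U)\le\theta^{e(T)-e(C^-)}Y_{|C|}(U)$. For fixed $C$, the powers of $\theta$
sum to at most $(1+\theta)^m\le3$ over all $T\supseteq C^-$, and to at most
$(1+\theta)^m-1\le2m\theta$ over all $T\supsetneq C^-$.
\end{proof}

\subsection{Counting cycles}

Since the girth is $2h+1$, two vertices are joined by at most one path of length
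at most $h$. This is the usual tool for counting cycles under a girth condition;
see also~\cite{SW,GGMV}.

\begin{lemma}\label{lem:counts}
We have
\begin{equation}\label{eq:next}
 c_{g+1}\le\frac{m^2}{g+1}\min\{c_g,2\}.
\end{equation}
If $0\le q\le1/(4m)$, then
\begin{equation}\label{eq:long}
 \sum_{j\ge2}(j+1)c_{g+j}q^j=O(mq)(1+qc_{g+1}).
\end{equation}
\end{lemma}

\begin{proof}
A $(g+1)$-cycle has $h+1$ pairs of opposite edges. If $ab$ and $cd$ are opposite,
then the rest of the cycle consists of two paths of length $h$, joining $a,b$ to
$c,d$ or to $d,c$. Each option gives at most one cycle. If both occur, then $ab$ and the
paths from $a$ and $b$ to $c$ form a closed walk of odd length $g$, which must be a
$g$-cycle with $c$ opposite to $ab$. The same holds for $d$, so $c_g\ge2$.
Therefore $(h+1)c_{g+1}\le\binom m2\min\{c_g,2\}$, which gives \eqref{eq:next}.

An $s$-cycle with a starting vertex and an orientation is determined by every
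$(h+1)$th one of its oriented edges, as the gaps have length at most $h$. Thus
\[
 c_{g+j}\le(2m)^{\lceil(g+j)/(h+1)\rceil}\le(2m)^{2+\lceil(j-1)/2\rceil}
 \le(2m)^j\qquad(j\ge3).
\]
For $j=2$, consider a cycle $v_0v_1\cdots v_{2h+2}$ and its subpath
$Q=v_0\cdots v_{h+1}$. If $Q$ is the only path of length $h+1$ between its ends,
then the cycle is determined by the oriented edges $v_{h+1}v_{h+2}$ and
$v_{2h+2}v_0$. Otherwise there is a second such path. It shares no inner vertex
with $Q$, by the uniqueness of paths of length at most $h$, so $Q$ lies on a
$(g+1)$-cycle. There are then at most $2(g+1)c_{g+1}$ choices for $Q$, and the
oriented edge $v_{h+2}v_{h+3}$ determines the rest. Hence
\[
 2(g+2)c_{g+2}\le(2m)^2+2(g+1)c_{g+1}\cdot2m,
\]
so $c_{g+2}\le m^2+2mc_{g+1}$. Summing over $j$ proves \eqref{eq:long}.
\end{proof}

\section{Comparison of cycle densities}\label{sec:cycles}

This section does not involve $H$. We abbreviate $Y_s(U)$ to $Y_s$.

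\begin{proposition}\label{prop:comparison}
There is an absolute constant $L\ge1$ with the following property. Let $g\ge3$
be odd, let $a>0$ and $0<\xi\le1/2$, and let $U$ be a graphon with
$\Delta_U\le(1+\xi)a$. Put $V=\|d_U-a\|_2^2$. Then
\begin{align}
 Y_s&\le3(s-g+1)a^{s-g}Y_g+\xi^{-1}L^sa^{s-3}V\qquad(s>g),\label{eq:crude}\\
 Y_{g+1}&\le(1+O(\xi))\frac{g}{g-1}\,aY_g+\xi^{-1}L^{g+1}a^{g-2}V.\label{eq:sharp}
\end{align}
\end{proposition}

For a regular graphon, taking $a=q$ and letting $\xi\downarrow0$ in
\eqref{eq:sharp} gives \eqref{eq:regular}. We first compare $Y_4$ with $Y_3$, and
$Y_6$ with $Y_4$. A spectral argument then transfers the second comparison to
every odd $g\ge5$.

\subsection{Short cycles}

\begin{lemma}\label{lem:short}
Let $j\in\{2,3\}$ and $\theta>0$. If $U$ has edge density $q$ and $\Delta_U\le\theta$, then
\[
 j\bigl(q^{2j-1}-t(C_{2j},U)\bigr)\le(2j-1)\theta^{j-1}Y_{j+1}.
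\]
\end{lemma}

\begin{proof}
Let $U^{\circ i}$ be the kernel of the $i$th power of the integral operator of $U$,
and put $K=U^{\circ j}$. Then $\int K^2=t(C_{2j},U)$. We claim that, for almost all
$x_0,\ldots,x_j$,
\begin{equation}\label{eq:polygon}
 \sum_{i=1}^jK(x_{i-1},x_i)-K(x_0,x_j)\le(j-1)\theta^{j-1}.
\end{equation}
Numbers $\alpha_0,\ldots,\alpha_j\in[0,1]$ satisfy
$\alpha_0\alpha_i+\alpha_i\alpha_{i+1}-\alpha_0\alpha_{i+1}\le\alpha_i$, as one sees
by checking $\alpha_i\in\{0,1\}$. Summing over $1\le i<j$ gives
\[
 \sum_{i=1}^j\alpha_{i-1}\alpha_i-\alpha_0\alpha_j\le\sum_{i=1}^{j-1}\alpha_i.
\]
For $j=2$, take $\alpha_i=U(x_i,z)$. For $j=3$, take $\alpha_i=U(x_i,z)$ for even $i$ and
$\alpha_i=U^{\circ2}(x_i,z)/\theta$ for odd $i$. In both cases $0\le\alpha_i\le1$ and
$\int\alpha_i\dd z\le\theta$, and each product on the left integrates to the
corresponding value of $K/\theta^{j-2}$. This proves \eqref{eq:polygon}.

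We integrate \eqref{eq:polygon} against the weight
\[
 \omega=\prod_{i=1}^jU(x_{i-1},x_i)\cdot(1-U(x_0,x_j)),\qquad\int\omega=Y_{j+1}.
\]
Put $u_0=1$ and $u_i(x)=\int U^{\circ i}(x,y)\dd y$ for $i\ge1$, and let
$b_i(x,y)=u_{i-1}(x)u_{j-i}(y)$, so that $0\le b_i\le\theta^{j-1}$. The marginal of
$\omega$ on $(x_{i-1},x_i)$ is $U(b_i-K)$. This function is therefore nonnegative
and has integral $Y_{j+1}$. Moreover, $\int Ub_i^2$ is the density of a tree with
$2j-1$ edges, so it is at least $q^{2j-1}$ by \eqref{eq:sidorenko}. Thus
\begin{align*}
 \int\omega\,K(x_{i-1},x_i)
 &=\int U(b_i-K)K\\
 &=\int Ub_i^2-\int b_i\,U(b_i-K)-\int UK^2\\
 &\ge q^{2j-1}-\theta^{j-1}Y_{j+1}-\int UK^2.
\end{align*}
Also $\int\omega\,K(x_0,x_j)=\int(1-U)K^2$. Since
$j\int UK^2+\int(1-U)K^2\le j\,t(C_{2j},U)$, we obtain
\[
 jq^{2j-1}-j\theta^{j-1}Y_{j+1}-j\,t(C_{2j},U)\le(j-1)\theta^{j-1}Y_{j+1}.\qedhere
\]
\end{proof}

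Together with \eqref{eq:sidorenko} and \eqref{eq:taylor}, the lemma gives
\begin{equation}\label{eq:short}
 Y_4\le\tfrac32\theta Y_3+3\theta\Var(d_U),\qquad
 Y_6\le\tfrac53\theta^2Y_4+10\theta^3\Var(d_U).
\end{equation}

\subsection{A spectral representation}

\begin{lemma}\label{lem:spectral}
Under the hypotheses of Proposition~\ref{prop:comparison}, there are summable weights
$w_i>0$ and numbers $\ell_i\in[-1,1]$ such that the sums
$y_s=\sum_iw_i(1-\ell_i^{s-2})$ satisfy
\begin{equation}\label{eq:representation}
 |Y_s-a^{s-2}y_s|\le\xi a^{s-2}y_s+\xi^{-1}L_0^sa^{s-3}V\qquad(s\ge3),
\end{equation}
where $L_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $q$ be the edge density of $U$. If $q=0$, take the empty family, so assume
$q>0$. Let $\lambda_i$, $i\ge1$, be the nonzero eigenvalues of the integral operator of
$U$, with real orthonormal eigenfunctions $f_i$, and put $w_i=\lambda_i^2$. By the
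spectral decomposition~\cite[Chapter~7]{Lovasz}, we have
$t(C_s,U)=\sum_i\lambda_i^s$ and $\sum_i\lambda_i^2f_i(x)^2=\int U(x,y)^2\dd y$ almost
everywhere. If $w_0:=\int U(1-U)$ is positive, add an index $0$ with $\lambda_0=0$,
and define the unit vector $f_0$ by $w_0f_0(x)^2=\int U(x,y)(1-U(x,y))\dd y$. Then
\begin{equation}\label{eq:parseval}
 \sum_iw_if_i^2=d_U,\qquad\sum_iw_i=q,\qquad t(C_s,U)=\sum_iw_i\lambda_i^{s-2}.
\end{equation}
Put $\mu_i=\int d_Uf_i^2$. For $i\ge1$,
\[
 |\lambda_i|=\left|\int U(x,y)f_i(x)f_i(y)\right|
 \le\int U(x,y)\frac{f_i(x)^2+f_i(y)^2}2=\mu_i.
\]
Hence $0<\mu_i\le2a$ and $\ell_i:=\lambda_i/\mu_i\in[-1,1]$ for every $i$, including $i=0$.

Write $j=s-2$. Since $\sum_iw_i\mu_i=M_2(U)\ge q^2$, two applications of Jensen's
inequality give
\[
 q^{s-1}\le\sum_iw_i\mu_i^j\le\sum_iw_i\int d_U^{\,j}f_i^2=M_{s-1}(U).
\]
By \eqref{eq:sidorenko}, the number $t(P_s,U)$ lies in the same interval. Using
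\eqref{eq:taylor}, \eqref{eq:parseval}, and $\Var(d_U)\le V$, we get
\begin{equation}\label{eq:rep1}
 \Bigl|Y_s-\sum_iw_i\mu_i^j(1-\ell_i^j)\Bigr|\le\binom{s-1}2(2a)^{s-3}V.
\end{equation}
It remains to replace $\mu_i$ by $a$. By the mean value theorem and the AM--GM inequality,
\[
 |\mu_i^j-a^j|\le j(2a)^{j-1}|\mu_i-a|
 \le\xi a^j+\xi^{-1}j^24^{j-2}a^{j-2}(\mu_i-a)^2.
\]
Jensen's inequality and \eqref{eq:parseval} give
$\sum_iw_i(\mu_i-a)^2\le\int d_U(d_U-a)^2\le2aV$. As $0\le1-\ell_i^j\le2$, it follows that
\[
 \Bigl|\sum_iw_i(\mu_i^j-a^j)(1-\ell_i^j)\Bigr|
 \le\xi a^jy_s+\xi^{-1}j^24^{j-1}a^{j-1}V.
\]
Adding this to \eqref{eq:rep1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
For $s>g$ and $\ell\in[-1,1]$, we have $1-\ell^{s-2}\le(s-g+1)(1-\ell^{g-2})$. For
$\ell\ge0$ this follows from $\ell^{g-2}-\ell^{s-2}\le(s-g)(1-\ell)$. For $\ell<0$ it follows from
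$1-\ell^{s-2}\le1+|\ell|^{g-2}=1-\ell^{g-2}$, since $g$ is odd. Thus
$y_s\le(s-g+1)y_g$. Applying \eqref{eq:representation} to $s$ and to $g$, and using
$(1+\xi)/(1-\xi)\le3$, proves \eqref{eq:crude}.

For $g=3$, inequality \eqref{eq:sharp} follows from \eqref{eq:short} with
$\theta=(1+\xi)a$. Let $g\ge5$, and put $\psi_r(\ell)=r\ell^{r-2}-(r-1)\ell^{r-1}$.
We claim that
\begin{equation}\label{eq:majorant}
 \psi_g(\ell)\le\tfrac52\ell^2-\tfrac32\ell^4\qquad(-1\le\ell\le1).
\end{equation}
For $\ell\le0$, the left side is nonpositive and the right side is nonnegative. For
$\ell\ge0$, the claim follows from the identities
\[
 \psi_r(\ell)-\psi_{r+1}(\ell)=r\ell^{r-2}(1-\ell)^2,\qquad
 \tfrac52\ell^2-\tfrac32\ell^4-\psi_5(\ell)=\tfrac52\ell^2(1-\ell)^2.
\]
Subtract $1$ from both sides of \eqref{eq:majorant}, put $\ell=\ell_i$, and sum with
the weights $w_i$. This gives
\[
 (g-1)y_{g+1}-gy_g\le\tfrac12(3y_6-5y_4).
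\]
The second inequality in \eqref{eq:short}, combined with \eqref{eq:representation} for
$s=4$ and $s=6$, shows that
\[
 3y_6-5y_4\le O(\xi)y_4+O(\xi^{-1}V/a).
\]
Finally, $1-\ell^2\le1-\ell^{g-2}$ on $[-1,1]$, so $y_4\le y_g$. Therefore
\[
 y_{g+1}\le(1+O(\xi))\frac g{g-1}\,y_g+O(\xi^{-1}V/a),
\]
and \eqref{eq:representation} for $s=g$ and $s=g+1$ gives \eqref{eq:sharp}.
\end{proof}

\section{The threshold of a single graph}\label{sec:single}

We return to the graph $H$ of Section~\ref{sec:expansion}.

\subsection{Degrees in an extremal graphon}

The next proof perturbs a minimiser, in the spirit of Razborov's variational
method~\cite{Razborov}.

\begin{proposition}\label{prop:degree}
Let $q_0\le1/(200m)$, and suppose that $\Gamma$ is negative at some graphon of edge
density at most $q_0$. Then there is a graphon $U$ of edge density $q\in(0,q_0]$ such that
\[
 \Gamma(U)<0,\qquad\Delta_U\le\frac{200mq}D.
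\]
\end{proposition}

\begin{proof}
The space of graphons is compact in the cut distance, and homomorphism densities are
continuous on it~\cite{LS,Lovasz}. We may therefore choose $U$ to minimise $\Gamma$ among
graphons of edge density at most $q_0$. Then $\Gamma(U)<0$, so its edge density $q$ is
positive. Write $W=1-U$, $\Phi=\Phi_H(1-q)$, and $\delta=200mq/D$. By
\eqref{eq:whitney}, $|\Phi-1|\le(1+q)^m-1\le1/2$.

We first show that
\begin{equation}\label{eq:derivative}
 \Phi_H'(1-q)\ge m\Phi-8mDq.
\end{equation}
Differentiating \eqref{eq:whitney} gives $\Phi_H'(1-q)=\sum_e\sum_{F\ni e}(-q)^{|F|-1}$,
where $F$ ranges over the forests with $B(F)=\varnothing$. Fix an edge $e$, and let
$\Phi_e$ be the part of the sum \eqref{eq:whitney} over forests with no edge meeting $e$.
The forests having $e$ as a component contribute exactly $\Phi_e$ to the inner sum. Every
other forest containing $e$ contains one of the at most $2D$ edges adjacent to $e$, so these
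contribute at most $2Dq(1+q)^m\le4Dq$ in absolute value. In the same way,
$|\Phi-\Phi_e|\le4Dq$. Summing over $e$ proves \eqref{eq:derivative}.

Suppose that $A=\{x:d_U(x)>\delta\}$ has positive measure. Put $b=\int_Ad_U>0$ and
\[
 Z(x,y)=\tfrac12U(x,y)\bigl(\ind_A(x)+\ind_A(y)\bigr),
\]
so that $\int Z=b$. For $0\le\tau\le1$, the graphon $U-\tau Z$ has edge density at most
$q_0$. Hence the derivative of $\Gamma(U-\tau Z)$ at $\tau=0$ is nonnegative, that is,
\begin{equation}\label{eq:stationary}
 b\,\Phi_H'(1-q)\le\frac12\sum_{(u,v)}G_{uv},\qquad
 G_{uv}=\int\ind_A(x_u)U(x_u,x_v)\prod_{ij\in E(H)\setminus\{uv\}}W(x_i,x_j),
\end{equation}
where the sum is over the $2m$ oriented edges of $H$.

Deleting an edge from a graph raises its density in $W$ by at most $q$, and
$t(H,W)<\Phi$. Discarding the factors $W$ at $u$ and $v$ therefore gives
\[
 G_{uv}\le b\,t(H-u-v,W)\le b(\Phi+2Dq).
\]
Now let $u$ be a fixed vertex of degree $D$. Keep only the factors at $u$ and those of
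the edges that avoid $u$ and all its neighbours. Since $D\delta\le1$, we have
$(1-\delta)^{D-1}\le1-D\delta/4=1-50mq$. Thus, for every neighbour $v$ of $u$,
\[
 G_{uv}\le b(1-\delta)^{D-1}(\Phi+mq)\le b(\Phi-24mq),
\]
where we used $\Phi\ge1/2$. Substitution in \eqref{eq:stationary} gives
$\Phi_H'(1-q)\le m\Phi+2mDq-12mDq$, contrary to \eqref{eq:derivative}.
\end{proof}

\subsection{Truncation}

Proposition~\ref{prop:degree} makes Lemma~\ref{lem:expansion} applicable. To use
Proposition~\ref{prop:comparison}, we need the maximum degree to be close to $q$. The
cost of deleting the vertices of larger degree is controlled by the variance.

\begin{lemma}\label{lem:truncation}
Let $U$ have edge density $q>0$, and let $0<\xi\le1/2$. Put
$A=\{x:d_U(x)>(1+\xi)q\}$ and $U'=U\ind_{A^c\times A^c}$. Then
$\Delta_{U'}\le(1+\xi)q$ and
\[
 \|d_{U'}-q\|_2^2\le14\xi^{-2}\Var(d_U).
\]
Every subtree $T$ with $r\ge2$ edges satisfies
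\[
 0\le I_T(U)-I_T(U')\le4(r+1)\xi^{-2}\Delta_U^{r-2}\Var(d_U).
\]
\end{lemma}

\begin{proof}
The bound on $\Delta_{U'}$ is immediate. On $A$ we have $d_U\le2\xi^{-1}(d_U-q)$, so
\begin{equation}\label{eq:tail}
 \int_Ad_U^2\le4\xi^{-2}\Var(d_U).
\end{equation}
On $A$, also $(d_{U'}-q)^2=q^2\le d_U^2$. On $A^c$, we have $d_{U'}=d_U-\beta$, where
$\beta(x)=\int_AU(x,y)\dd y\le(1+\xi)q$. Hence
$\int_{A^c}\beta^2\le(1+\xi)q\int_Ad_U\le\int_Ad_U^2$, and
\[
 \|d_{U'}-q\|_2^2\le2\Var(d_U)+3\int_Ad_U^2\le14\xi^{-2}\Var(d_U).
\]

The difference $I_T(U)-I_T(U')$ is the part of the integral $I_T(U)$ on which some
variable lies in $A$. On this part, choose a vertex $v$ of $T$ for which $d_U(x_v)$ is
largest; then $x_v\in A$. Discard the factors $1-U$, root $T$ at $v$, and integrate the other vertices one
leaf at a time. Each step contributes at most the value of $d_U$ at the parent, which is
at most $d_U(x_v)$. Summing over the $r+1$ choices of $v$ bounds the difference by
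$(r+1)\int_Ad_U^r$, and \eqref{eq:tail} completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:single}(i)]
We take $\eta$ small enough that $mq$ meets each of the absolute upper bounds required
below. Suppose that the assertion fails. Its hypotheses are preserved when $q$ decreases,
so by Proposition~\ref{prop:degree} we may assume that $U$ has edge density $q$, that
$\Gamma(U)<0$, and that $\Delta_U\le\delta:=200mq/D$. Let $0<\xi\le1/2$ be a parameter
to be chosen, and let $U'$ be as in Lemma~\ref{lem:truncation}. Write $V=\Var(d_U)$ and
$Y_s'=Y_s(U')$.

We estimate the terms of \eqref{eq:expansion}, in which we may assume $3/4\le R_T\le2$.
The subtrees with one edge contribute zero. There are $\Lambda-c_3\ge2\Lambda/3$ subtrees
with two edges and $B(T)=\varnothing$. Each has $I_T(U)-J_T=V$, so together they
contribute at least $\Lambda V/2$. The trees in $\cS_g$ have an even number of edges, and
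they contribute at least $(1-O(mq))c_gY_g'$ by Lemma~\ref{lem:truncation}.

Every remaining subtree has $r\ge3$ edges. If $B(T)=\varnothing$, then \eqref{eq:sidorenko}
and \eqref{eq:taylor} give $|I_T(U)-J_T|\le(4\delta)^{r-2}V$. Otherwise $J_T=0$, and
Lemma~\ref{lem:truncation} gives $I_T(U)\le I_T(U')+4\xi^{-2}(4\delta)^{r-2}V$. By
Lemma~\ref{lem:trees}, the sum of $(4\delta)^{r-2}$ over these subtrees is
$O(\Lambda D\delta)=O(\Lambda mq)$. Applying Lemma~\ref{lem:classes} to $U'$ with
$\theta=2q$, we obtain
\begin{equation}\label{eq:assembled}
\begin{aligned}
 \Gamma(U)\ge{}&\bigl(\tfrac12-O(\xi^{-2}mq)\bigr)\Lambda V+(1-O(mq))c_gY_g'\\
 &-(1+O(mq))c_{g+1}Y_{g+1}'-6\sum_{s\ge g+2}c_sY_s'.
\end{aligned}
\end{equation}

Now apply Proposition~\ref{prop:comparison} to $U'$ with $a=q$. Its variance terms involve
$\|d_{U'}-q\|_2^2=O(\xi^{-2}V)$. Distinct $s$-cycles give distinct subtrees with $s-1$
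edges when their largest edges are deleted, so Lemma~\ref{lem:trees} gives
\[
 \sum_{s>g}c_sL^sq^{s-3}\le L^3\sum_{T:\,e(T)\ge3}(Lq)^{e(T)-2}=O(\Lambda mq).
\]
The variance terms therefore cost $O(\xi^{-3}mq)\Lambda V$ in total. By \eqref{eq:long},
the other terms arising from $s\ge g+2$ sum to $O(mq)(1+qc_{g+1})Y_g'$. The hypothesis
$q\le(1-\eps)\rho(H)$ means that
\[
 \frac g{g-1}\,qc_{g+1}\le(1-\eps)c_g.
\]
Since $c_g\ge1$, inequality \eqref{eq:assembled} becomes
\[
 \Gamma(U)\ge\bigl(\tfrac12-O(\xi^{-3}mq)\bigr)\Lambda V
 +\bigl(\eps-O(\xi+mq)\bigr)c_gY_g'.
\]
Take $\xi$ to be a sufficiently small absolute multiple of $\eps$. As $mq\le\eta\eps^3$,
both coefficients are positive when $\eta$ is small enough. Hence $\Gamma(U)\ge0$, a
contradiction.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:single}(ii)]
Since $1/k<q$, the function $W=\frac{1-q}{1-1/k}T_k$ is a graphon. Its complement $U=1-W$
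has $d_U\equiv q$. The nonzero eigenvalues of $U$ are $q$, with multiplicity one, and
$\ell q$, with multiplicity $k-1$, where
\[
 \ell=\frac{1-q}{q(k-1)}\in[1-q,1).
\]
Thus $t(C_s,U)=q^s+(1-q)(\ell q)^{s-1}$, and
\[
 Y_s:=Y_s(U)=(1-q)q^{s-1}(1-\ell^{s-1})>0.
\]
It follows that $Y_s\le(s-g+1)q^{s-g}Y_g$ for $s>g$. Since $\ell^{g-1}\ge1-mq$, we also have
\[
 \frac{Y_{g+1}}{qY_g}=\frac{1+\ell+\cdots+\ell^{g-1}}{1+\ell+\cdots+\ell^{g-2}}
 \ge(1-mq)\frac g{g-1}.
\]
By regularity, the subtrees with $B(T)=\varnothing$ contribute zero to
\eqref{eq:expansion}. The trees in $\cS_{g+1}$ have an odd number of edges, so their
contribution is negative. Lemma~\ref{lem:classes} with $\theta=q$ and \eqref{eq:long} give
\begin{align*}
 \Gamma(U)&\le(1+O(mq))c_gY_g-(1-O(mq))(c_{g+1}-mc_g)Y_{g+1}+2\sum_{T\in\cR}I_T(U)\\
 &\le\Bigl(c_g-\frac g{g-1}\,qc_{g+1}+O(mq)(c_g+qc_{g+1})\Bigr)Y_g.
\end{align*}
By hypothesis, $x:=\frac g{g-1}qc_{g+1}$ is at least $(1+\eps)c_g$. Therefore
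$\Gamma(U)\le(-\eps/2+O(mq))xY_g$, which is negative when $\eta$ is small enough.
\end{proof}

\section{Uniform thresholds}\label{sec:uniform}

Theorem~\ref{thm:single}(i) and \eqref{eq:next} show that, for $0<\eps\le1/2$,
\begin{equation}\label{eq:lower}
 q_H\ge\min\Bigl\{(1-\eps)\rho(H),\frac{\eta\eps^3}m\Bigr\},\qquad
 \rho(H)\ge\frac{g^2-1}{g\,m^2}\max\Bigl\{1,\frac{c_g}2\Bigr\}.
\end{equation}
We also use the Moore bound of Alon, Hoory, and Linial~\cite{AHL}. It implies that a graph
with $n$ vertices and average degree $d\ge2$ has $n\ge(d-1)^h$ if its girth is at least
$2h+1$, and $n\ge2(d-1)^h$ if its girth is at least $2h+2$. With $m_0=(n/2)^{1+1/h}$, the
number of edges is therefore at most $2m_0+n$ in the first case and at most $m_0+n$ in the
second. These bounds are trivial for $d<2$.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $H$ have girth $g=2h+1$ and at most $n$ vertices. If $c_g\le8$, then deleting at most
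eight edges destroys all $g$-cycles, so $m\le(1+o(1))m_0$. If $c_g>8$, then
$m\le(2+o(1))m_0$ and $c_g/2>4$. In either case \eqref{eq:lower} gives
\[
 \rho(H)\ge(1-o(1))\frac{g^2-1}{g\,m_0^2}
 =(1-o(1))\frac{g^2-1}g\Bigl(\frac2n\Bigr)^{2(g+1)/(g-1)}.
\]
The right side is $o(n^{-2})$, whereas $m\le n^2$. The lower bound now follows from
\eqref{eq:lower}, since $\eps$ is arbitrary.

For the upper bound, let $h\in\{1,2,3,5\}$. For every prime $r$, there is an
$(r+1)$-regular bipartite graph $G$ of girth $2h+2$ and diameter $h+1$ on
$N=2(1+r+\cdots+r^h)$ vertices. For $h=1$ it is $K_{r+1,r+1}$, and otherwise it is the
incidence graph of a projective plane, generalised quadrangle, or generalised hexagon;
see~\cite{Benson} and~\cite[Section~6.5]{BCN}. Choose the largest prime $r$ with
$N+g\le n$. By the prime number theorem, $r^h=(1+o(1))n/2$.

Let $H=G\sqcup C_g$. Then $H$ has girth $g$, with $c_g=1$ and
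$m=(1+o(1))r^{h+1}=(1+o(1))m_0$. There are $N(r+1)r^{h+1}$ directed paths of length $h+2$
in $G$. By parity, the ends of such a path are at distance at most $h$. The girth
condition then forces the path to lie on a $(2h+2)$-cycle. Each such cycle contains
$2(g+1)$ of the directed paths, so
\[
 c_{g+1}\ge\frac{N(r+1)r^{h+1}}{2(g+1)}=(1+o(1))\frac{m_0^2}{g+1}.
\]
Thus $\rho(H)\le(1+o(1))(g^2-1)/(gm_0^2)$ and $m\rho(H)\to0$.
Theorem~\ref{thm:single}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Since $(g^2-1)/g\ge8/3$, the lower bounds in (i) follow from \eqref{eq:lower}. The graphs
$K_{r+1,r+1}\sqcup C_3$ in the preceding proof show that $8/3$ cannot be increased.

For (ii), suppose that every $(g+1)$-cycle has a chord. A chord creates two cycles of
total length $g+3$, so $c_{g+1}=0$ unless $g=3$. A $4$-cycle with a chord is determined
by a triangle, a further edge at one of its vertices, and a choice of one of its other two
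vertices. Hence $c_4\le2mc_3$ when $g=3$. In all cases $\rho(H)\ge1/(3m)$, and
\eqref{eq:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The first assertion follows from Corollary~\ref{cor:edges}(i) and $m\le n^2$. A graph of
girth at least five has $O(n^{3/2})$ edges, so the same corollary bounds its threshold
below by a constant multiple of $n^{-3}$. By Theorem~\ref{thm:girth}, for large $n$ we
therefore have
\[
 q(n)=q_3(n)=(1+o(1))\cdot\frac83\cdot\frac{16}{n^4}.
\]
In particular, $T_k$ is optimal for all the graphs in question whenever $1/k<q(n)$.
Conversely, fix $0<\eps\le1/2$ and let $H=K_{r+1,r+1}\sqcup C_3$ be as above, so that
$\rho(H)=(128/3+o(1))n^{-4}$. Let $j$ be the integer part of $((1+\eps)\rho(H))^{-1}$. For
large $n$, Theorem~\ref{thm:single}(ii) with $q=1/j$ shows that $T_j$ is not optimal for
$H$. As $\eps$ is arbitrary, $k_0=(3/128+o(1))n^4$.
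\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constants $\eta$ and $\gamma$ are effective, but we have not computed them. We do not
know whether Theorem~\ref{thm:girth} is sharp for $g\notin\{3,5,7,11\}$. Our construction
uses generalised polygons, which are not available for the other girths.

Theorem~\ref{thm:single} concerns densities with $1-p=O(1/m)$, and some restriction of this
kind is necessary. Let $H$ be the disjoint union of a triangle and $N\ge64$ hexagons, so that
$\rho(H)=\infty$. If $x=(1-p)/p$ equals $2N^{-1/3}$, then
\[
 \frac{\Phi_H(p)}{p^m}=(1-x^2)(1+x^5)^N\ge(1-x^2)(1+8x^2)>1.
\]
The constant graphon thus violates \eqref{eq:goodman}, and $q_H=O(m^{-1/3})$.

\begin{problem}
Determine the infimum of the exponents $\alpha$ for which $q_H=(1+o(1))\rho(H)$ as
$m^\alpha\rho(H)\to0$, where $H$ ranges over graphs with $m$ edges whose girth is odd.
\end{problem}

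Kim~\cite[Problem~2]{Kim} asks whether $T_k$ is optimal for all $k\ge\chi(H)$ when $H$ is
nonbipartite and has no induced even cycle. Corollary~\ref{cor:edges}(ii) confirms this for
$k>e(H)/\gamma$, but we do not settle the full question. In view of the result of Zhang and
Dong~\cite{ZD} on list colourings, the following is a natural next step.

\begin{problem}
Is there a constant $\gamma>0$ such that $q_H\ge\gamma/D$ for every nonbipartite graph $H$ of
maximum degree $D$ with no induced even cycle?
\end{problem}

\end{document}
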